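\documentclass[onecolumn,a4paper,aps,prd,amsmath,amssymb,amsfonts,nofootinbib,10pt]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{From decelerated to accelerated expansion in Newtonian-like gravity with variable $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newtonian-like theory with variable $G$ of Ref.~\cite{EFTV} has accelerated power-law solutions in a universe filled only with matter. We show that the same field equations, with no additional term, also describe a matter era followed by accelerated expansion. No exactly homogeneous and isotropic solution can do this. The transition does occur when the gravitational potential has a large constant value $\psi_\infty$ at infinity. We prove, without symmetry assumptions, that the nonlinear equations then have solutions which follow a simpler system on any finite time interval on which that system is regular, with errors of order $1/\psi_\infty$. In the simpler system $G^{-1/2}$ is linear in time and a cosmological term appears as an integration constant. The expansion history differs from that of the $\Lambda$CDM model by terms of order $\omega^{-1/2}$, where $\omega$ is the coupling parameter, and $\dot G/G$ agrees with lunar laser ranging for $\omega\gtrsim4\times10^6$. In this regime the density perturbations can be decomposed into Fourier modes. We obtain the growing mode by a quadrature and show that, up to the present epoch, it grows faster than in the $\Lambda$CDM model if $G$ increases.
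\end{abstract}

\maketitle

\section{Introduction}

The expansion of the universe has not always been accelerated. Distant type Ia supernovae show that the present phase was preceded by a decelerated one \cite{Riess}, during which small density fluctuations grew into the observed structures. The $\Lambda$CDM model accounts for this sequence by adding a cosmological constant to pressureless matter \cite{Planck}. Any alternative must reproduce the same sequence: a matter era, a transition, and late acceleration.

The unknown origin of the cosmological constant has stimulated the study of theories in which the gravitational coupling $G$ is a dynamical field, the prototype being the Brans-Dicke theory \cite{BD}. Since much of the work on structure formation is Newtonian, it is useful to have non-relativistic versions of this idea. In the traditional ones the function $G(t)$ is prescribed \cite{LB,McVittie,DGH,Barrow}. A prescribed time dependence, either in $G$ \cite{Hanimeli} or in the measure of the action \cite{Rasouli}, can give an expansion close to the observed one, but that dependence does not follow from a field equation.

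A Lagrangian theory in which $G$ obeys its own equation was introduced by Fabris, Gomes, Toniato and Velten \cite{FGTV}. They suggested that a transition to acceleration might be obtained by letting the coupling parameter $\omega$ evolve. The theory was applied to celestial mechanics in Ref.~\cite{Celestial}, and a wider family of Lagrangians was confronted with Solar System data in Ref.~\cite{Dalpra}. Esc\'orcio, Fabris, Toniato and Velten \cite{EFTV} proposed the variant studied here, which keeps Newton's second law in its usual form. They found accelerated power-law solutions without dark energy, and perturbations growing faster than in the Einstein-de Sitter model.

Three difficulties remain after Ref.~\cite{EFTV}. First, a power law has no transition, and the $\Lambda$CDM-like evolution considered there was obtained without imposing the field equation of the coupling. Second, the accelerated power laws have $\dot G/G$ larger than the Hubble rate, far above the experimental limits. Third, the perturbed equations have no Fourier decomposition, so that only spatially uniform density contrasts were followed.

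In this work we remove these three difficulties without changing the theory. The additive constant in the gravitational potential is physical in these models, because the potential multiplies the kinetic term of the coupling. A constant background potential already appears in the weak-field expansions of Refs.~\cite{Celestial,Dalpra}, where the background coupling is also taken to be constant. Here the potential is large and the coupling evolves at leading order. Its conserved momentum then acts as a cosmological term, which is thus an integration constant, as it is (by a different mechanism) in unimodular gravity \cite{HT}.

In the next section we recall the theory and show that its homogeneous and isotropic solutions have no transition. Section~\ref{sec:large} introduces the large potential regime and proves that it describes exact solutions. The background and its perturbations are studied in Sections~\ref{sec:back} and \ref{sec:pert}. All results are analytical.

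\section{Newtonian theory with variable $G$: the homogeneous case}\label{sec:hom}

The Lagrangian of Ref.~\cite{EFTV} is
\begin{equation}\label{lag}
{\cal L}=-\frac{|\nabla\psi|^2}{8\pi G_0\sigma}+\frac{\omega}{8\pi G_0}\left(\psi\frac{\dot\sigma^2}{\sigma^3}-c^4\frac{|\nabla\sigma|^2}{\sigma}\right)-\rho\psi ,
\end{equation}
where $\psi$ is the potential, $\rho$ the matter density and $G=G_0\sigma>0$ the gravitational coupling. The equations are simplest in terms of
\begin{equation}
w=\sigma^{-1/2}.
\end{equation}
Indeed, $\ddot\sigma-3\dot\sigma^2/(2\sigma)=-2\ddot w/w^3$ and $\nabla^2\sigma-|\nabla\sigma|^2/(2\sigma)=2w^{-1}\nabla^2(w^{-1})$. For pressureless matter, Eqs.~(15)--(18) of Ref.~\cite{EFTV} then read
\begin{eqnarray}
\nabla\cdot(w^2\nabla\psi)&=&4\pi G_0\rho-2\omega\dot w^2,\label{f1}\\
(\psi\dot w)^{\displaystyle\cdot}&=&c^4\left(\frac{\nabla^2w}{w^4}-2\frac{|\nabla w|^2}{w^5}\right)-\frac{w|\nabla\psi|^2}{4\omega},\label{f2}\\
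\partial_t\rho+\nabla\cdot(\rho\vec v)&=&0,\label{f3}\\
\partial_t\vec v+\vec v\cdot\nabla\vec v&=&-\nabla\psi.\label{f4}
\end{eqnarray}
Equations \eqref{f1} and \eqref{f2} are the Euler-Lagrange equations of \eqref{lag} if the dot is a partial derivative. In Ref.~\cite{EFTV} the dot is taken along the flow. We cover both choices by writing
\begin{equation}
\dot\varphi=\partial_t\varphi+\kappa\,\vec v\cdot\nabla\varphi,\qquad \kappa=0\ \text{or}\ 1 .
\end{equation}

Consider a homogeneous and isotropic universe, with $\vec v=H\vec r$, $H=\dot a/a$, $\rho=\rho_0/a^3>0$ and $w=w(t)$. By \eqref{f4} the potential must be
\begin{equation}
\psi=\psi_0(t)+\frac{g(t)}{6}r^2,\qquad g=-3\frac{\ddot a}{a}.
\end{equation}
Equation \eqref{f1} and the part of \eqref{f2} proportional to $r^2$ give
\begin{eqnarray}
w^2g&=&4\pi G_0\rho-2\omega\dot w^2,\label{h1}\\
\frac{d}{dt}(g\dot w)+2\kappa Hg\dot w&=&-\frac{wg^2}{6\omega}.\label{h2}
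\end{eqnarray}
For $\kappa=1$ the last relation is Eq.~(24) of Ref.~\cite{EFTV}.

Suppose that $g$ is nonzero on an open interval and vanishes at an endpoint $t_*$, at which $w>0$, $\dot w$, $H$ and $\rho>0$ are continuous. Then $\dot w(t_*)\neq0$ by \eqref{h1}. Near $t_*$ we can therefore write \eqref{h2} as
\begin{equation}
\frac{d}{dt}\ln|g\dot w|=-2\kappa H-\frac{wg}{6\omega\dot w}.
\end{equation}
The right-hand side is bounded, so $g\dot w$ cannot tend to zero. This is a contradiction. Hence, {\it for every $\omega\neq0$, a homogeneous and isotropic dust solution is always decelerated, always accelerated, or always coasting}.

The evolution that mimics the $\Lambda$CDM model in Sec.~IV\,B of Ref.~\cite{EFTV} is derived from \eqref{h1} and the Euler equation alone. Since $\ddot a$ changes sign in it, it cannot also satisfy \eqref{h2}. The obstruction, however, requires exact homogeneity. We shall see that an arbitrarily small inhomogeneity is enough to avoid it.

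\section{Newtonian theory with variable $G$: the large potential regime}\label{sec:large}

\subsection{Limit equations}

From now on $\omega>0$. We require the potential to approach a positive constant $\psi_\infty$ at spatial infinity, a condition that introduces no prescribed function of time. Where $\psi>0$, the kinetic and gradient energies of $w$ are positive, and \eqref{f2} is a wave equation with speed $c^2/(w^2\sqrt\psi)$. In contrast, the accelerated power laws have $\psi=gr^2/6<0$ away from the origin, and there the operator acting on $w$ is elliptic.

We use units with $c=1$ and define
\begin{equation}
\psi=\psi_\infty+U,\qquad \epsilon=\frac1{\psi_\infty},\qquad N=1+\epsilon U,\qquad P=N\dot w .
\end{equation}
With no approximation, the system \eqref{f1}--\eqref{f4} becomes
\begin{eqnarray}
\dot w&=&P/N,\label{e1}\\
\dot P&=&\epsilon\left(\frac{\nabla^2w}{w^4}-2\frac{|\nabla w|^2}{w^5}-\frac{w|\nabla U|^2}{4\omega}\right),\label{e2}\\
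\partial_t\vec v+\vec v\cdot\nabla\vec v&=&-\nabla U,\label{e3}\\
\partial_t\rho+\nabla\cdot(\rho\vec v)&=&0,\label{e4}\\
\nabla\cdot(w^2\nabla U)&=&4\pi G_0\rho-2\omega P^2/N^2.\label{e5}
\end{eqnarray}
The number $\epsilon$ labels solutions of one and the same theory, since $\omega$, $G_0$ and $c$ are kept fixed.

We call the equations with $\epsilon=0$ the limit equations. In them $\dot w=P$ and $\dot P=0$. If $w$ and $P$ are initially uniform they stay uniform, however the matter moves. Normalizing $w=1$ at the present time $t_0$, we obtain
\begin{equation}\label{limit}
G(t)=\frac{G_0}{w^2},\qquad w=1+P(t-t_0),\qquad
\nabla^2U=\frac{4\pi G_0\rho-\Lambda}{w^2},\qquad \Lambda\equiv2\omega P^2 ,
\end{equation}
together with the usual continuity and Euler equations. The constant $P$ determines both the variation of $G$ and a positive cosmological term.

\subsection{Exact solutions near the limit}\label{sec:proof}

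The limit $\epsilon\to0$ is singular, because $\epsilon$ multiplies the highest spatial derivative in \eqref{e2}. It also discards the terms responsible for the obstruction of Section~\ref{sec:hom}. We must therefore prove that the limit equations describe solutions of the full theory. We use energy estimates that are uniform in $\epsilon$, in the manner of Refs.~\cite{KM,Majda}.

Fix an interval $I=[t_1,t_2]$ and write $u=(w,P,\vec v,\rho)$. A {\it reference configuration} consists of smooth fields $\bar u$ and $\bar U$ on $I\times\mathbb R^3$ with the following properties: $\bar w>0$, $\bar U\to0$ at infinity, and $\bar w-1$, $\bar P$, $\bar v$, $\bar\rho$ and $\nabla\cdot(\bar w^2\nabla\bar U)$ vanish outside a fixed ball. It need not solve the limit equations everywhere. Let $S=(S_w,S_P,S_v,S_\rho)$ and $S_U$ be its residuals, that is, the left-hand minus the right-hand sides of \eqref{e1}--\eqref{e5} at $\epsilon=0$. Adding these given functions to the right-hand sides of \eqref{e1}--\eqref{e5} defines the {\it completed system}. It coincides with the field equations wherever the reference configuration solves the limit equations.

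Let $\|\cdot\|_j$ be the norm of the Sobolev space $W^{j,2}(\mathbb R^3)$. With $\mu=\sqrt\epsilon\le1$, set
\begin{equation}
|\varphi|_j=\|\varphi\|_j+\mu\|\nabla\varphi\|_j,\qquad
[u]_j=|w|_j+\|P\|_j+|\vec v|_j+|\rho|_{j-1}.
\end{equation}
The second norm will be applied to differences of configurations. Our approximation result is the following.

{\it Given a reference configuration and an integer $n\ge5$, there are constants $\epsilon_0,C>0$ with this property. Let $0<\epsilon\le\epsilon_0$, and take initial data with $d\equiv[u(t_1)-\bar u(t_1)]_n\le\epsilon_0$ and with $\rho(t_1)$ vanishing outside the fixed ball. Then the completed system has a classical solution on all of $I$, and}
\begin{equation}\label{estimate}
[u-\bar u]_n+|\nabla(U-\bar U)|_n+\|U-\bar U\|_{L^\infty}\le C(\epsilon+d).
\end{equation}

In the proof $j$ is $n$ or $n-1$, and no constant depends on $\epsilon$. We use the Sobolev and Moser inequalities \cite{Majda}, in particular
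\begin{equation}\label{moser}
\|\varphi\chi\|_j\le C\left(\|\varphi\|_{L^\infty}\|\chi\|_j+\|\nabla\varphi\|_{j-1}\|\chi\|_{L^\infty}\right).
\end{equation}
By the Leibniz and chain rules, products and smooth functions of the fields are Lipschitz on bounded sets in each norm $|\cdot|_i$ with $i\ge2$, uniformly in $\mu$. The potential belongs to $L^6$, so that $\|U\|_{L^\infty}\le C\|\nabla U\|_1$, and functions of $N$ act as bounded multipliers by \eqref{moser}.

Let ${\cal B}(t)$ be the set of $u$ with $[u-\bar u(t)]_n\le\lambda$ and with $\rho$ supported in a second fixed ball. We choose $\lambda\le1$ so small that $w\ge\frac12\min\bar w$ in ${\cal B}$. Velocities in ${\cal B}$ are uniformly bounded. We choose the second ball so large that nothing moving with such a velocity can leave it during $I$ after starting in the first one.

\medskip
{\it The potential.} For $u\in{\cal B}$ consider the linear equation $\nabla\cdot(w^2\nabla U)=\varphi+\nabla\cdot\vec e$. The Lax-Milgram lemma gives a unique solution in $L^6$ with square integrable gradient, and $\|\nabla U\|_0\le C(\|\varphi\|_{L^{6/5}}+\|\vec e\,\|_0)$. Since $\nabla^2U=w^{-2}(\varphi+\nabla\cdot\vec e\,)-2\nabla\ln w\cdot\nabla U$, we also have
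\begin{equation}
|\nabla U|_j\le C\left(\|\nabla U\|_0+|\varphi|_{j-1}+|\vec e\,|_j+|\nabla U|_{j-1}\right).
\end{equation}
The last term is absorbed by the interpolation inequality $|\nabla U|_{j-1}\le\nu|\nabla U|_j+C_\nu\|\nabla U\|_0$ with small $\nu$. Thus, first for smooth data and then in general by approximation,
\begin{equation}\label{elliptic}
|\nabla U|_j\le C\left(\|\varphi\|_{L^{6/5}}+|\varphi|_{j-1}+|\vec e\,|_j\right).
\end{equation}

The source in \eqref{e5} is controlled in these norms. Indeed, $\rho$ has bounded support, $\|P^2\|_{L^{6/5}}\le C\|P\|_1^2$ and $|P^2|_{j-1}\le C\|P\|_j^2$. The source depends on $U$ only through $\epsilon U$. For small $\epsilon$, solving \eqref{e5} with $N$ held fixed therefore defines a contraction, with constant $O(\epsilon)$, on a ball of fixed radius in the norm $|\nabla U|_n$. Its fixed point is the potential $U$ associated with $u$.

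If $u_1\in{\cal B}(t)$ and $u_2\in{\cal B}(t')$, the difference of their potentials obeys the linear equation with coefficient $w_1^2$ and $\vec e=-(w_1^2-w_2^2)\nabla U_2$. We apply \eqref{elliptic} and absorb the term containing $\epsilon(U_1-U_2)$. The same can be done with $\bar U$, which solves the completed equation at $\epsilon=0$. The results are
\begin{equation}\label{lipU}
|\nabla(U_1-U_2)|_j\le C\left([u_1-u_2]_j+|t-t'|\right),\qquad
|\nabla(U-\bar U)|_n\le C\left([u-\bar u]_n+\epsilon\right).
\end{equation}

\medskip
{\it The linear evolution.} Take a path $\tilde u(t)\in{\cal B}(t)$ satisfying
\begin{equation}\label{lipt}
[\tilde u(t)-\tilde u(t')]_{n-1}\le L|t-t'| ,
\end{equation}
where $L$ will be fixed below. Let $\tilde U$ be its potential, $\tilde N=1+\epsilon\tilde U$ and $\tilde D=\partial_t+\kappa\tilde v\cdot\nabla$. Define the linear operator
\begin{equation}
{\cal M}(\tilde u)u=\left(\tilde Dw-\frac{P}{\tilde N},\ \ \tilde DP-\frac{\mu^2}{\tilde w^4}\nabla^2w,\ \ \partial_t\vec v+\tilde v\cdot\nabla\vec v,\ \ \partial_t\rho+\nabla\cdot(\rho\tilde v)\right).
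\end{equation}
We claim that ${\cal M}(\tilde u)u=F$, with $F=(F_w,F_P,F_v,F_\rho)$, has a unique solution for given initial data, and that
\begin{equation}\label{linear}
[u(t)]_j\le C\left([u(t_1)]_j+\int_{t_1}^t[F]_j\,dt'\right).
\end{equation}

We rely on the standard result for symmetrizable hyperbolic systems $\partial_tY+A^l\partial_lY=J$ \cite{Kato,Majda}. Suppose that the $A^l$ are bounded and Lipschitz, with $\nabla A^l$ bounded in $W^{n-1,2}$. Suppose also that $\Sigma A^l$ is symmetric for a symmetric matrix $\Sigma$ that is bounded, uniformly positive and Lipschitz in space and time. Then, for $0\le i\le n$, the Cauchy problem has a unique solution, with $\|Y(t)\|_i\le C(\|Y(t_1)\|_i+\int_{t_1}^t\|J\|_i\,dt')$. The constant depends only on these bounds and on $I$. Transport equations are a special case.

Setting $\vec z=\mu\nabla w$, the first two components of ${\cal M}(\tilde u)u=F$ give
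\begin{eqnarray}
\tilde DP-\frac{\mu}{\tilde w^4}\nabla\cdot\vec z&=&F_P,\label{sym1}\\
\tilde Dz_i-\frac{\mu}{\tilde N}\partial_iP&=&\mu\,\partial_iF_w+\mu P\,\partial_i(\tilde N^{-1})-\kappa(\partial_i\tilde v^l)z_l .\label{sym2}
\end{eqnarray}
This system is symmetrized by $\Sigma={\rm diag}(\tilde w^4,\tilde N,\tilde N,\tilde N)$, which is Lipschitz by \eqref{lipU} and \eqref{lipt}. For fixed $\mu>0$ its lower order coefficients belong to $W^{n,2}$, so it determines $P$ and $\vec z$. We then find $w$ from $\tilde Dw=P/\tilde N+F_w$. The difference $\vec z-\mu\nabla w$ obeys a homogeneous transport equation and remains zero.

Uniformity in $\mu$ needs attention only for the last term in \eqref{sym2}. By \eqref{moser},
\begin{equation}\label{key}
\|(\partial_i\tilde v^l)z_l\|_j\le C\left(\|\nabla\tilde v\|_{L^\infty}\|\vec z\,\|_j+\mu\|\nabla\tilde v\|_j\|\nabla w\|_{L^\infty}\right)\le C|w|_j .
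\end{equation}
This is why the weighted norm is used for the velocity too. The other terms on the right of \eqref{sym1} and \eqref{sym2} are bounded by $C([F]_j+\|P\|_j)$, as is the source in the transport equation for $w$.

The fields $\vec v$ and $\mu\nabla\vec v$ obey transport equations in $W^{j,2}$, and $\rho$ and $\mu\nabla\rho$ do so in $W^{j-1,2}$. The terms $\mu\,\partial_i\tilde v\cdot\nabla\vec v$ and $\mu\,\partial_i\tilde v\cdot\nabla\rho$ produced by differentiation are estimated as in \eqref{key}, and $|\rho\nabla\cdot\tilde v|_{j-1}\le C|\rho|_{j-1}$. Adding the estimates and applying Gronwall's inequality proves \eqref{linear}.

\medskip
{\it The iteration.} The completed system is ${\cal M}(u)u=Q(u)+S$, where
\begin{equation}
Q(u)=\left(0,\ \ -2\epsilon\frac{|\nabla w|^2}{w^5}-\epsilon\frac{w|\nabla U|^2}{4\omega},\ \ -\nabla U,\ \ 0\right).
\end{equation}
Given $\tilde u$ as above, define $u$ by ${\cal M}(\tilde u)u=Q(\tilde u)+S$ and the prescribed initial data. If $u$ also lies in ${\cal B}$, this equation bounds $[\partial_tu]_{n-1}$ by a constant that does not depend on $L$. We fix $L$ larger than this constant and larger than the Lipschitz constant of $\bar u$. The support condition on $\rho$ is preserved by the choice of the second ball.

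The residuals cancel in the equation for the difference, ${\cal M}(\tilde u)(u-\bar u)=F$, whose sources are
\begin{eqnarray}
F_w&=&-\kappa(\tilde v-\bar v)\cdot\nabla\bar w+\bar P(\tilde N^{-1}-1),\\
F_P&=&-\kappa(\tilde v-\bar v)\cdot\nabla\bar P+\epsilon\left(\frac{\nabla^2\bar w}{\tilde w^4}-2\frac{|\nabla\tilde w|^2}{\tilde w^5}-\frac{\tilde w|\nabla\tilde U|^2}{4\omega}\right),\\
F_v&=&-(\tilde v-\bar v)\cdot\nabla\bar v-\nabla(\tilde U-\bar U),\\
F_\rho&=&-\nabla\cdot\left(\bar\rho\,(\tilde v-\bar v)\right).
\end{eqnarray}
We have $\epsilon\|\nabla\tilde w\|_n^2\le(|\tilde w-\bar w|_n+C\mu)^2\le C([\tilde u-\bar u]_n+\epsilon)$. Together with \eqref{lipU} and the smoothness of $\bar u$, this gives $[F]_n\le C([\tilde u-\bar u]_n+\epsilon)$. By \eqref{linear} there is then a constant $C_1$ such that
\begin{equation}
[u-\bar u]_n(t)\le C_1\left(\epsilon+d+\int_{t_1}^t[\tilde u-\bar u]_n\,dt'\right).
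\end{equation}
Hence the bound
\begin{equation}\label{invariant}
[\tilde u-\bar u]_n(t)\le C_1(\epsilon+d)\,e^{C_1(t-t_1)}
\end{equation}
passes from $\tilde u$ to $u$. For small $\epsilon_0$ its right-hand side is less than $\lambda$ throughout $I$. All the iterates starting from $\bar u$ thus lie in ${\cal B}$ and satisfy \eqref{lipt} and \eqref{invariant}.

Finally, two paths $\tilde u_1,\tilde u_2$ have images $u_1,u_2$ with the same initial data, and
\begin{equation}
{\cal M}(\tilde u_1)(u_1-u_2)=\left({\cal M}(\tilde u_2)-{\cal M}(\tilde u_1)\right)u_2+Q(\tilde u_1)-Q(\tilde u_2).
\end{equation}
Since $u_2$ is bounded at level $n$, the right-hand side is bounded at level $n-1$ by $C[\tilde u_1-\tilde u_2]_{n-1}$, using \eqref{lipU} once more. Therefore
\begin{equation}
[u_1-u_2]_{n-1}(t)\le C\int_{t_1}^t[\tilde u_1-\tilde u_2]_{n-1}\,dt' .
\end{equation}
The differences of successive iterates decrease factorially, so the iterates converge at level $n-1$, uniformly on $I$. The limit retains the bound \eqref{invariant} by weak compactness. It is a classical solution because $n\ge5$, and the last inequality shows that it is the only solution in ${\cal B}$. Equations \eqref{invariant} and \eqref{lipU} give \eqref{estimate}, which completes the proof.

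\medskip
A smooth solution of the limit equations in a ball can be turned into a reference configuration by cutting off $w-1$, $P$, $\vec v$, $\rho$ and $U$ outside any smaller ball. Thus {\it every smooth solution of the limit equations is, on any bounded region and compact time interval, within $O(1/\psi_\infty)$ of an exact solution of the theory}. No symmetry and no smallness of the density contrast are needed.

\section{Background cosmological solutions in the large potential regime}\label{sec:back}

\subsection{Expansion history}

For a homogeneous universe with $a(t_0)=1$ and $P\neq0$, Eq.~\eqref{limit} gives
\begin{equation}\label{acc}
w^2\frac{\ddot a}{a}=-\frac{4\pi G_0\rho_0}{3a^3}+\frac\Lambda3 .
\end{equation}
Introduce the time $\eta$ by $d\eta=dt/w$, denote $d/d\eta$ by a prime, and set $h=a'/a=wH$. Then $w'=Pw$ and $w^2\ddot a=a''-Pa'$, so that
\begin{equation}\label{heq}
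h'=-h^2+Ph+\frac{\Lambda-4\pi G_0\rho}{3}.
\end{equation}
This differs from the $\Lambda$CDM equation only by the term $Ph$. We compare $h$ with the Hubble rate of the flat $\Lambda$CDM model with the same $G_0$, $\rho_0$ and $\Lambda$,
\begin{equation}
H_\Lambda^2(a)=\frac{8\pi G_0\rho_0}{3a^3}+\frac\Lambda3 .
\end{equation}
By \eqref{heq}, the quantity $E=a^2(h^2-H_\Lambda^2)$ satisfies $dE/da=2Pah$. The analogue of the flat model is the solution with $E\to0$ as $a\to0$. In terms of $K=h/H_\Lambda$, it obeys
\begin{equation}\label{K}
K^2(a)=1+\frac{2P}{a^2H_\Lambda^2(a)}\int_0^a bH_\Lambda(b)K(b)\,db .
\end{equation}

Since $b^{3/2}H_\Lambda(b)$ increases, we have $\int_0^abH_\Lambda\,db\le2a^2H_\Lambda(a)$, and hence
\begin{equation}\label{Kbound}
|K^2(a)-1|\le\frac{4|P|}{H_\Lambda(a)}K_*(a),\qquad K_*(a)=\sup_{b\le a}K(b).
\end{equation}
For small $a$ the factor $4|P|/H_\Lambda$ is small. The square root of \eqref{K} is then a contraction, which gives a unique solution with $K\to1$ as $a\to0$. This solution continues for as long as $K$ stays bounded and away from zero.

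If $P>0$, then $K\ge1$. As $H_\Lambda$ decreases, \eqref{Kbound} gives $K_*^2\le1+4PK_*/H_\Lambda$, and so $K_*\le1+4P/H_\Lambda$. If $P<0$, then $K\le1$ and $K\ge K^2\ge1-4|P|/H_\Lambda$. Using $H_\Lambda^2>\Lambda/3=2\omega P^2/3$, we find in both cases
\begin{equation}\label{bound}
\left|\frac{wH}{H_\Lambda}-1\right|\le\frac{4|P|}{H_\Lambda}<\sqrt{\frac{24}{\omega}} .
\end{equation}
The solution therefore exists for all $0<a<\infty$ if $P>0$, and also if $P<0$ and $\omega>24$. We consider only these cases.

The coupling and the deceleration parameter $q=-a\ddot a/\dot a^2$ are given by
\begin{equation}\label{wq}
\ln w=P\int_1^a\frac{db}{b\,h(b)},\qquad q=\frac{4\pi G_0\rho-\Lambda}{3h^2}=\frac{q_\Lambda}{K^2},
\end{equation}
where $q_\Lambda(a)$ is the $\Lambda$CDM value. The integral converges as $a\to0$.

For the late evolution, write \eqref{heq} as $h'=-(h-h_+)(h-h_-)-4\pi G_0\rho/3$, with roots $h_-<0<h_+$. As $a\to\infty$ we have $\eta\to\infty$ and $\rho\to0$, while $h-h_->|h_-|$. It follows that $h\to h_+$, and so
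\begin{equation}
\frac{d\ln a}{d\ln w}\to\alpha_\pm=\frac12\left(1\pm\sqrt{1+\frac{8\omega}{3}}\right),\qquad q\to-1+\frac1{\alpha_\pm},
\end{equation}
where the sign is that of $P$. The limit equations thus lead to the following histories:
\begin{itemize}
\item For either sign of $P$ the universe starts with a finite, nonzero $G$ and an Einstein-de Sitter era, in which $q\to1/2$.
\item The deceleration parameter changes sign exactly once. This happens at $4\pi G_0\rho=\Lambda$, that is, at the same scale factor as in the $\Lambda$CDM model.
\item For $P>0$ the coupling decreases. The expansion lasts forever, with asymptotic power-law index $\alpha_+>1$.
\item For $P<0$ the coupling increases. Both $G$ and $a$ diverge at $t-t_0=\sqrt{2\omega/\Lambda}$.
\end{itemize}

\subsection{Recovering the $\Lambda$CDM model}

We now realize these histories in the full theory. As in the classical treatment of McCrea and Milne \cite{MM}, we use a finite but arbitrarily large cloud of dust. Let $I=[t_1,t_2]$ be any compact interval in the lifetime of the background, and let $y_0$ be any comoving radius. We need a reference configuration which is homogeneous for $r\le a(t)y_0$ and has a smooth edge where shells do not cross.

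Let $a(t;s)$ solve \eqref{acc} with $a(t_1;s)=a(t_1)+s$ and $\dot a(t_1;s)=\dot a(t_1)$. It exists on $I$ for small $s\ge0$. The derivative $\xi=\partial_sa$ obeys
\begin{equation}
w^2\ddot\xi=\left(\frac{8\pi G_0\rho_0}{3a^3}+\frac\Lambda3\right)\xi,\qquad \xi(t_1)=1,\quad\dot\xi(t_1)=0,
\end{equation}
so that $\xi\ge1$ on $I$. On $0\le y\le3y_0$ choose a smooth non-decreasing function $m(y)$, equal to $y$ for $y\le y_0$ and constant for $y\ge2y_0$. Choose also a small smooth function $s(y)$, zero for $y\le y_0$ and with positive derivative for $y>y_0$. Assign to the shell labelled by $y$ the radius and enclosed mass
\begin{equation}
R(t,y)=m(y)\,a(t;s(y)),\qquad M(y)=\frac{4\pi}{3}\rho_0m^3(y).
\end{equation}
Then $\partial_yR=a\,\partial_ym+m\xi\,\partial_ys>0$, so the shells do not cross, and
\begin{equation}\label{shell}
w^2\,\partial_t^2R=-\frac{G_0M}{R^2}+\frac\Lambda3R .
\end{equation}
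The density $\bar\rho=\partial_yM/(4\pi R^2\partial_yR)$ is smooth and non-negative, and it vanishes for $y\ge2y_0$. The velocity $\bar v$ is radial and equal to $\partial_tR$. We cut it off smoothly in the empty region $5y_0/2<y<3y_0$.

Next, let $0\le\chi(r)\le1$ be a smooth function of compact support, equal to one on a ball containing all these shells during $I$. Set $\bar P=\chi P$ and $\bar w=1+\chi P(t-t_0)>0$. Since $\bar v\cdot\nabla\chi=0$, these fields solve the limit forms of \eqref{e1} and \eqref{e2} everywhere, for both values of $\kappa$. Let $\bar U$ be the radial solution of the limit form of \eqref{e5} that is regular at the origin and vanishes at infinity. By Gauss's theorem, \eqref{shell} is the Euler equation in this potential. The only nonzero residual is therefore $S_v$, and it vanishes for $y<5y_0/2$.

We apply \eqref{estimate} with $d=0$. The exact density is non-negative, and it is transported by a velocity within $O(\epsilon)$ of $\bar v$. For small $\epsilon$ its support thus stays inside the region where $S_v=0$. Equations \eqref{f1}--\eqref{f3} hold in all space, and the Euler equation holds wherever there is matter.\footnote{In vacuum $\vec v$ is only an extension of the velocity of the dust. It plays no role for $\kappa=0$. For $\kappa=1$ some extension is needed just to define the dot in vacuum, and we use this one.} We have obtained our main result.

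{\it For each of the above histories, each compact time interval $I$ and each comoving radius $y_0$, the theory of Ref.~\cite{EFTV} has an exact solution of finite mass for every sufficiently large $\psi_\infty$. In it $\psi\to\psi_\infty$ and $\sigma\to1$ at spatial infinity, and for $t\in I$ and $r\le a(t)y_0$,}
\begin{equation}\label{main}
\left|\rho-\frac{\rho_0}{a^3}\right|+|\vec v-H\vec r\,|+\left|\sigma-\frac{1}{[1+P(t-t_0)]^2}\right|+\left|\nabla\psi+\frac{\ddot a}{a}\vec r\,\right|\le\frac{C}{\psi_\infty}.
\end{equation}
{\it The first spatial derivatives obey the same bound.}

Along the flow, the expansion $\theta=\nabla\cdot\vec v$ satisfies $d\theta/dt=-\partial_iv^l\partial_lv^i-\nabla^2\psi$. The local deceleration parameter $-1-3\theta^{-2}d\theta/dt$ is therefore within $O(1/\psi_\infty)$ of \eqref{wq}. If the transition time lies in the interior of $I$, the whole region passes from deceleration to acceleration. By \eqref{estimate}, this survives small changes of the initial data, symmetric or not, that keep the density non-negative and within the cloud.

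There is no conflict with Section~\ref{sec:hom}. In this region \eqref{e2} gives $\dot P=-\epsilon wg^2r^2/(36\omega)+O(\epsilon^2)$, so the exact solution does develop an inhomogeneity. This also shows that the order $\epsilon$ in \eqref{estimate} cannot be improved.

Now keep $\rho_0$ and $\Lambda$ fixed and increase $\omega$, so that $|P|=\sqrt{\Lambda/(2\omega)}$. Equations \eqref{bound} and \eqref{wq} give
\begin{equation}
\frac{H}{H_\Lambda}=1+O(\omega^{-1/2}),\qquad \frac{G}{G_0}=1+O(\omega^{-1/2}),\qquad q=q_\Lambda+O(\omega^{-1/2}),
\end{equation}
uniformly from $a=0$ up to any fixed scale factor. Choosing first $\omega$ and then $\psi_\infty$ large, {\it exact solutions reproduce any compact portion of the flat $\Lambda$CDM history to any desired accuracy}.

The present variation of the coupling is tied to the cosmological term by
\begin{equation}\label{Gdot}
\left|\frac{\dot G}{G}\right|_{t_0}=2|P|=H_0\sqrt{\frac{6\Omega_\Lambda}{\omega}},\qquad\Omega_\Lambda=\frac{\Lambda}{3H_0^2}.
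\end{equation}
For $\Omega_\Lambda=0.7$ and $H_0=7\times10^{-11}\,{\rm yr}^{-1}$, this is $1.4\times10^{-10}\,\omega^{-1/2}\,{\rm yr}^{-1}$. Lunar laser ranging gives $\dot G/G=(7.1\pm7.6)\times10^{-14}\,{\rm yr}^{-1}$ \cite{LLR}. Both signs of $P$ lie within two standard deviations of this value when $\omega\gtrsim4\times10^6$, and a tighter limit on $|\dot G/G|$ would only raise the required $\omega$. In comparison, the power laws $a\propto t^\alpha$, $\sigma\propto t^{3\alpha-2}$ of Ref.~\cite{EFTV} have $\dot G/(GH)=3-2/\alpha>1$ whenever $\alpha>1$, whatever the value of $\omega$.

\section{Perturbations}\label{sec:pert}

In Ref.~\cite{EFTV} the Fourier decomposition is prevented by terms that couple the perturbations of $\sigma$ and $\psi$ through the position-dependent background potential. In the limit equations matter does not generate perturbations of $w$ or $P$. If these are initially absent, \eqref{limit} holds even in the nonlinear regime, and Section~\ref{sec:proof} shows that its smooth solutions approximate exact ones.

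Linearizing the continuity and Euler equations in comoving coordinates, with the Poisson equation \eqref{limit}, we obtain for $\delta=\delta\rho/\rho$
\begin{equation}
\ddot\delta+2H\dot\delta-\frac{4\pi G_0\rho}{w^2}\,\delta=0 .
\end{equation}
Here the dot is taken at fixed comoving position. The coefficients depend only on time, so every Fourier mode obeys this same equation. In the time $\eta$ it reads
\begin{equation}\label{growth}
\delta''+(2h-P)\delta'-4\pi G_0\rho\,\delta=0 .
\end{equation}
Differentiating \eqref{heq} and using $\rho'=-3h\rho$, we see that $\delta_-=h=wH$ is a solution. The Wronskian of \eqref{growth} is proportional to $w/a^2$. Reduction of order then gives the growing mode,
\begin{equation}\label{heath}
\delta_+(a)=\frac{20\pi G_0\rho_0}{3}\,h(a)\int_0^a\frac{w(b)}{w(0)}\,\frac{db}{b^3h^3(b)},
\end{equation}
normalized so that $\delta_+/a\to1$ as $a\to0$. For $\omega\to\infty$ at fixed $\Lambda$, this reduces to Heath's formula \cite{Heath} for the $\Lambda$CDM growing mode $\delta_\Lambda$.

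To compare the two models, let $x=\ln a$, $f=d\ln\delta_+/dx$ and $\Omega=8\pi G_0\rho/(3H_\Lambda^2)$. Equations \eqref{heq} and \eqref{growth} give
\begin{equation}\label{riccati}
\frac{df}{dx}+f^2+f=\frac{B(f)}{K^2},\qquad B(f)=\frac32\Omega+\left(\frac32\Omega-1\right)f .
\end{equation}
The $\Lambda$CDM rate $f_\Lambda$ obeys the same equation with $K=1$, and both rates tend to one as $a\to0$. Their difference satisfies
\begin{equation}\label{diff}
\frac{d}{dx}(f-f_\Lambda)+\left(f+f_\Lambda+1-\frac{3\Omega-2}{2K^2}\right)(f-f_\Lambda)=\left(\frac1{K^2}-1\right)B(f_\Lambda).
\end{equation}
The coefficient on the left tends to $5/2$ as $x\to-\infty$, so there is no boundary term when \eqref{diff} is integrated from $-\infty$ with its integrating factor. Hence $f-f_\Lambda$ has the sign of the right-hand side for as long as that sign has not changed.

It remains to find the sign of $B(f_\Lambda)$. We have $f_\Lambda>0$, since $df_\Lambda/dx$ would be positive at a zero. Moreover, $d\Omega/dx=-3\Omega(1-\Omega)$ gives
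\begin{equation}
\frac{d\sqrt\Omega}{dx}+\Omega+\sqrt\Omega-B(\sqrt\Omega)=\frac12\sqrt\Omega\,(1-\sqrt\Omega)>0 ,
\end{equation}
and the same integration shows that $f_\Lambda<\sqrt\Omega$. For $\Omega\ge2/3$ the positivity of $B(f_\Lambda)$ is immediate. For $1/4\le\Omega<2/3$ we obtain
\begin{equation}
B(f_\Lambda)\ge\sqrt\Omega\left(\frac32\sqrt\Omega+\frac32\Omega-1\right)\ge\frac{\sqrt\Omega}{8}>0 .
\end{equation}
By \eqref{K}, $K<1$ exactly when $P<0$, that is, when $G$ increases. Comparing at equal scale factor, we conclude that {\it an increasing $G$ gives $f>f_\Lambda$ and $\delta_+>\delta_\Lambda$ throughout the period $\Omega\ge1/4$, while a decreasing $G$ reverses both inequalities}. Since $\Omega\simeq0.3$ today, this period covers the whole past history.

The size of the effect is easily found in the matter era. There \eqref{K} gives $K^2=1+4P/H_\Lambda+O(a^3)$, and \eqref{riccati} leads to
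\begin{equation}
f=1-\frac{2P}{H_\Lambda}+O(a^3)=1+\frac{\dot G}{GH}+O(a^3).
\end{equation}
For increasing $G$ the early growth is thus also faster than in the Einstein-de Sitter model.

\section{Conclusions}

The Newtonian-like theory of Ref.~\cite{EFTV} can describe a matter era, a transition and late acceleration, with a constant $\omega$ and no potential for the scalar field. This is impossible for exactly homogeneous and isotropic solutions, but it happens in solutions that are arbitrarily close to homogeneous on arbitrarily large regions. The essential ingredient is a large constant potential at infinity. It makes the momentum of the coupling almost conserved, and this momentum enters the Poisson equation as the cosmological term $\Lambda=2\omega P^2$.

The result rests on the estimate \eqref{estimate} for the full nonlinear equations, which holds without symmetry and for both readings of the time derivative. In the limit, the departure from the $\Lambda$CDM expansion is bounded by \eqref{bound}, the variation of $G$ is fixed by \eqref{Gdot}, and the growth of every Fourier mode is given by \eqref{heath}. The limit equations are the ordinary Newtonian ones with a rescaled Poisson source, so they could be used directly in existing $N$-body methods.

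Some limitations should be stated. The exact solutions are constructed on compact time intervals and before any shell crossing. Our statements about $a\to0$ and $a\to\infty$ concern the limit equations only. The required size of $\psi_\infty$ depends on $\omega$, on the region and on the interval, and we have not computed it. The value of $P$ and the uniformity of $P$ and $w$ are initial conditions, so the observed value of $\Lambda$ is not explained. Radiation is not included, and no fit to data has been made.

Finally, the same parameter controls the variation of $G$ and the change in the growth of structures. Once the lunar laser ranging limit is imposed, the enhancement is of order $\omega^{-1/2}\lesssim10^{-3}$. In this regime, with a uniform coupling, the theory is therefore very close to the $\Lambda$CDM model, and it cannot provide the strong early clustering speculated about in Ref.~\cite{EFTV}.

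\bigskip

{\bf Data Availability Statement:} No data were generated or analysed in this work.

\begin{thebibliography}{99}

\bibitem{EFTV} F.~S.~Esc\'orcio, J.~C.~Fabris, J.~D.~Toniato and H.~Velten, {\it A new framework for cosmological expansion in a reformulated Newtonian-like gravity with variable $G$}, arXiv:2409.01468.

\bibitem{Riess} A.~G.~Riess {\it et al.}, Astrophys. J. {\bf 607}, 665 (2004).

\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), Astron. Astrophys. {\bf 641}, A6 (2020).

\bibitem{BD} C.~Brans and R.~H.~Dicke, Phys. Rev. {\bf 124}, 925 (1961).

\bibitem{LB} P.~T.~Landsberg and N.~T.~Bishop, Mon. Not. R. Astron. Soc. {\bf 171}, 279 (1975).

\bibitem{McVittie} G.~C.~McVittie, Mon. Not. R. Astron. Soc. {\bf 183}, 749 (1978).

\bibitem{DGH} C.~Duval, G.~W.~Gibbons and P.~Horv\'athy, Phys. Rev. D {\bf 43}, 3907 (1991).

\bibitem{Barrow} J.~D.~Barrow, Mon. Not. R. Astron. Soc. {\bf 282}, 1397 (1996).

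\bibitem{Hanimeli} E.~T.~Han{\i}meli, I.~Tutusaus, B.~Lamine and A.~Blanchard, {\it Low-redshift tests of Newtonian cosmologies with a time-varying gravitational constant}, arXiv:1906.11219.

\bibitem{Rasouli} S.~M.~M.~Rasouli, {\it Emergent $\Lambda$CDM cosmology from a measure-induced deformation of the Newtonian action}, arXiv:2603.03113.

\bibitem{FGTV} J.~C.~Fabris, T.~Gomes, J.~D.~Toniato and H.~Velten, Eur. Phys. J. Plus {\bf 136}, 143 (2021), arXiv:2009.04434.

\bibitem{Celestial} F.~S.~Esc\'orcio, J.~C.~Fabris, J.~D.~Toniato and H.~Velten, {\it Celestial mechanics in Newtonian-like gravity with variable $G$}, arXiv:2308.15497.

\bibitem{Dalpra} P.~H.~Dalpr\'a, J.~C.~Fabris, H.~Velten and J.~D.~Toniato, {\it Lagrangian extensions of Newtonian gravity constrained by Solar System tests}, arXiv:2606.04077.

\bibitem{HT} M.~Henneaux and C.~Teitelboim, Phys. Lett. B {\bf 222}, 195 (1989).

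\bibitem{KM} S.~Klainerman and A.~Majda, Commun. Pure Appl. Math. {\bf 34}, 481 (1981).

\bibitem{Majda} A.~Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, New York, 1984), Chap.~2.

\bibitem{Kato} T.~Kato, Arch. Ration. Mech. Anal. {\bf 58}, 181 (1975).

\bibitem{MM} W.~H.~McCrea and E.~A.~Milne, Q. J. Math. {\bf os-5}, 73 (1934).

\bibitem{LLR} F.~Hofmann and J.~M\"uller, Class. Quantum Grav. {\bf 35}, 035015 (2018).

\bibitem{Heath} D.~J.~Heath, Mon. Not. R. Astron. Soc. {\bf 179}, 351 (1977).

\end{thebibliography}

\end{document}
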